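\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[KdV limit with unstable resonances]{On the Korteweg-de Vries limit for dispersive systems with unstable resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long wave can amplify a pair of resonant short waves much faster than it evolves itself. In the presence of such unstable resonances, the Korteweg-de Vries (KdV) approximation was known on the line only for analytic data. In this article, we prove it for the Klein-Gordon-Boussinesq system with arbitrary coefficients, for counter-propagating waves in $H^s(\R)$, $s>\frac32$, without weights. For general semilinear systems whose branches stay apart at infinity, we show that the approximation holds for every admissible quadratic nonlinearity if and only if no resonant pair travels at a sound speed. The proof rests on bilinear estimates that are uniform in the long wave parameter.
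\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries (KdV) equation originates in the study of long waves in a canal. Its Cauchy problem is now very well understood, through Fourier analysis \cite{B93,KPV91} and through complete integrability \cite{KT18}.

Much of its importance comes from the fact that a formal expansion produces it in almost any dispersive system with a conservation law. The expansion has been confirmed by error estimates for water waves \cite{Cra85,SW00}, for Boussinesq equations \cite{S98,BDS19}, and for a class of symmetric hyperbolic systems \cite{BC00}; see \cite[Chapter 12]{SU17}. Rough solutions of the good Boussinesq equation and of the Fermi-Pasta-Ulam system are treated in \cite{HY24,HJ26,HG26,KL26}. A formal expansion sees only long waves, however, and its prediction can be wrong if they excite short waves.

The standard model for this difficulty is the Klein-Gordon-Boussinesq system
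\begin{equation}\label{KGB}
\begin{aligned}
\pa_t^2u&=\alpha^2\pa_x^2u+\pa_t^2\pa_x^2u+\pa_x^2(a_{11}u^2+2a_{12}uv+a_{22}v^2),\\
\pa_t^2v&=\pa_x^2v-v+b_{11}u^2+2b_{12}uv+b_{22}v^2,
\end{aligned}
\end{equation}
where $u,v:\R\times\R\to\R$ and $\alpha>0$. It was designed to imitate the resonances of waves in periodic media \cite{CS11,BCS19}. Inserting $u=\ep^2w_\pm(\ep^3t,\ep(x\mp\alpha t))$ leads to
\begin{equation}\label{KdVpm}
\pa_tw_\pm\pm\tfrac{\alpha}{2}\pa_x^3w_\pm\pm\tfrac{a_{11}}{2\alpha}\pa_x(w_\pm^2)=0.
\end{equation}
When $\alpha>2$, the linear frequencies $\alpha k/\la k\ra$ and $\la k\ra$ cross at nonzero wave numbers. If also $a_{12}b_{11}>0$, the resonance is \emph{unstable}: on a background of height $\ep^2$, modes near the crossing grow like $e^{c\ep^2t}$. This is a factor $e^{c/\ep}$ on the KdV time scale $t\sim\ep^{-3}$.

Chong and Schneider \cite{CS11} justified the approximation in a case without crossings. Bauer, Cummings and Schneider \cite{BCS19} explained that unstable resonances make it fail under suitable periodic boundary conditions. On the line, it has been justified in spite of them for analytic profiles \cite{BCS19,S20}, whose Fourier coefficients at the crossing are exponentially small. Numerical tests are reported in \cite{DEM24}. To our knowledge, it has remained open whether the approximation holds on the line for profiles of finite regularity.

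Our first result shows that it does. Throughout, we put
\[
s_*=\min\{s,2\},\qquad
\theta=\begin{cases}\frac{2s}{5}&\text{if at most one KdV profile is nonzero},\\[2pt]
\min\{\frac{2s}{5},1\}&\text{otherwise}.\end{cases}
\]

\begin{theorem}[KdV limit for the Klein-Gordon-Boussinesq system]\label{thm:KGB}
Let $\alpha>0$, $a_{ij},b_{ij}\in\R$, $\frac32<s\le5$ and $R>0$. There exist $\ep_0,c,C>0$ with the following property. Let $0<\ep\le\ep_0$, and let $w_\pm$ be the real solutions of \eqref{KdVpm} with data $\|w_{\pm,0}\|_{H^s}\le R$. Then the solution of \eqref{KGB} with $v(0)=\pa_tv(0)=0$ and
\[
u(0)=\ep^2(w_{+,0}+w_{-,0})(\ep x),\qquad \pa_tu(0)=\alpha\ep^2\pa_x(1-\pa_x^2)^{-\frac12}\big((w_{-,0}-w_{+,0})(\ep x)\big)
\]
exists for $|t|\le c\ep^{-3}\log\frac1\ep$ and satisfies
\[
\Big\|u(t)-\sum_\pm\ep^2w_\pm\big(\ep^3t,\ep(x\mp\alpha t)\big)\Big\|_{H^{s_*}}+\|v(t)\|_{H^{s_*}}\le Ce^{C\ep^3|t|}\ep^{\frac32+\theta}.
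\]
\end{theorem}

This is a special case of a general theorem. With $D=-i\pa_x$, consider
\begin{equation}\label{sys}
\pa_tu_j+i\omega_j(D)u_j=i\sum_{m,n\in J}B[q_{jmn}](u_m,u_n),\qquad j\in J,
\end{equation}
where $J$ is finite, $q_{jmn}(l,k)=q_{jnm}(k,l)$, and
\[
\widehat{B[q](f,g)}(k)=\frac1{2\pi}\int q(l,k-l)\hat f(l)\hat g(k-l)\,dl.
\]
The set $J$ is divided into \emph{acoustic} indices $J_a$ and \emph{optical} indices $J_o$. The letters $\sigma,\tau$ always denote acoustic indices. We assume the following.

\begin{itemize}
\item[(H1)] The symbols are smooth, $\omega_j$ is real, and $\omega_j',\omega_j'',\omega_j''',q_{jmn},\nabla q_{jmn}$ are bounded. The numbers $q_{j\sigma j}(0,k)$ are real. There is an involution $j\mapsto\bar j$ that fixes every acoustic index and satisfies $\omega_{\bar j}(-k)=-\omega_j(k)$ and $q_{\bar j\bar m\bar n}(-l,-k)=-\overline{q_{jmn}(l,k)}$.
\item[(H2)] We have $\omega_\sigma(k)=c_\sigma k-\beta_\sigma k^3+O(k^5)$, with distinct \emph{sound speeds} $c_\sigma$ and $\beta_\sigma\ne0$, and $q_{\sigma mn}(l,-l)=0$. For $j\in J_o$, we have $\omega_j(0)\neq0$.
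\item[(H3)] For all $j\ne n$ and all $\sigma$,
\[
\inf_{k\in\R}\Big(|\omega_j(k)-\omega_n(k)|+|\omega_j'(k)-c_\sigma|+|\omega_n'(k)-c_\sigma|\Big)>0.
\]
\end{itemize}
We call the nonlinearity \emph{admissible} if it obeys (H1) and (H2). We only consider data with $u_{\bar j}=\overline{u_j}$. This relation is preserved by the flow, and it makes the acoustic components real. The limiting equations are
\begin{equation}\label{KdV}
\pa_tw_\sigma+\beta_\sigma\pa_x^3w_\sigma=\gamma_\sigma\pa_x(w_\sigma^2),\qquad\gamma_\sigma=\pa_kq_{\sigma\sigma\sigma}(0,0),
\end{equation}
and we set $w_j=0$ and $c_j=0$ for $j\in J_o$.

\begin{theorem}[KdV limit for general systems]\label{thm:main}
Assume \textup{(H1)--(H3)}, and let $\frac32<s\le5$ and $R>0$. There exist $\ep_0,c,C>0$ with the following property. Let $0<\ep\le\ep_0$, let $w_\sigma$ be real solutions of \eqref{KdV}, and suppose that
\begin{equation}\label{data}
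u_j(0,x)=\ep^2w_j(0,\ep x)+r_j(x),\qquad \|w_j(0)\|_{H^s}\le R,\qquad\|r_j\|_{H^{s_*}}\le R\ep^{\frac32+s_*}.
\end{equation}
Then \eqref{sys} has a unique solution, continuous in $H^{s_*}$, for $|t|\le c\ep^{-3}\log\frac1\ep$, and
\begin{equation}\label{error}
\sum_{j\in J}\big\|u_j(t)-\ep^2w_j\big(\ep^3t,\ep(x-c_jt)\big)\big\|_{H^{s_*}}\le Ce^{C\ep^3|t|}\ep^{\frac32+\theta}.
\end{equation}
\end{theorem}

We say that there is a \emph{trapped resonance} if, for some $j\ne n$, $\sigma$ and $k_*$,
\begin{equation}\label{trapped}
\omega_j(k_*)=\omega_n(k_*),\qquad\omega_j'(k_*)=\omega_n'(k_*)=c_\sigma.
\end{equation}

\begin{theorem}[Failure at a trapped resonance]\label{thm:fail}
Suppose that the $\omega_j$ are as in \textup{(H1)} and \textup{(H2)} and have a trapped resonance. Then there is an admissible nonlinearity with real symbols for which the following holds. For every small $\ep$, there are data of the form \eqref{data}, with one nonzero profile, bounded in $H^5$ uniformly in $\ep$, and with $\|r_j\|_{H^2}\le\exp(-\frac12\ep^{-1/4})$, such that the solution is global and the left side of \eqref{error} exceeds $1$ at $t=\ep^{-11/4}$.
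\end{theorem}

\begin{remark}[Resonances]
$(i)$ Suppose that $\liminf_{|k|\to\infty}|\omega_j(k)-\omega_n(k)|>0$ for $j\neq n$. Then (H3) says exactly that there is no trapped resonance. The last two theorems therefore characterize the dispersion relations for which the approximation holds for all admissible nonlinearities.\\
$(ii)$ No sign condition is imposed at the crossings, and no positive energy is needed. Nothing is assumed about resonances among three short waves.\\
$(iii)$ The realness of $q_{j\sigma j}(0,k)$ is automatic for reversible systems, whose symbols are all real.
\end{remark}

\begin{remark}[Regularity and rate of convergence]
$(i)$ The long wave has size $\ep^{3/2}$ in $L^2$ and $\ep^2$ in $L^\infty$. Since $\theta>\frac35$, the error on the KdV time scale is smaller in both norms. For one wave in $H^5$ we obtain the classical bound $O(\ep^{7/2})$.\\
$(ii)$ In this generality, remainders much larger than $\ep^3$, which correspond to $s_*<\frac32$ in \eqref{data}, cannot be allowed. To a linear acoustic equation with $\omega(k)=k/\la k\ra$, append
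\[
\pa_tu_1+iu_1=i\overline{u_1}u_2,\qquad \pa_tu_2+2iu_2=-iu_1^2
\]
and their conjugates. Then (H1)--(H3) hold, and $(u_1,u_2)=(e^{-it}y,-ie^{-2it}y)$ is a solution whenever $y$ is real and $\pa_ty=y^2$. It blows up at time $1/\max y(0)$.\\
$(iii)$ We do not claim that $s>\frac32$ is optimal for \eqref{KGB}. Quasilinear problems, such as water waves over a periodic bottom, are not covered.
\end{remark}

The earlier proofs for \eqref{KGB} remove the quadratic terms by normal forms, cancel them in an energy, or absorb them by giving up analyticity. We use instead that the waves separate in space, and we follow the scheme of Hong and Yang \cite{HY24}. They rescale the good Boussinesq equation and prove bilinear estimates in Fourier restriction norms uniformly in $\ep$, with a gain for counter-propagating waves. They then pass to the limit through a decoupled flow localized below the frequency $\ep^{-2/5}$. In their work, the gain shows that a coupling term vanishes. Here, the gain of one power of $\ep$ between waves of different speeds exactly balances an unstable coupling of size $\ep^{-1}$.

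Several other ingredients are borrowed. The second bilinear estimate uses an interaction functional as in Planchon and Vega \cite{PV09} and Ifrim and Tataru \cite{IT23}. Normal forms go back to Shatah \cite{Sh85} and were combined with energy estimates for \eqref{KGB} in \cite{CS11}. The smoothing of the KdV data is that of Bona and Smith \cite{BS75}. That transport can limit a three-wave instability is well known in plasma physics \cite{KRB79}.

\subsection{Notations}
Implicit constants and the constants $C$ never depend on $\ep$ or on time. They may depend on the system, on $s$ and $R$, and on the bounds assumed in each statement, and $\ep$ is small in terms of these. We write $\la\xi\ra=(1+\xi^2)^{1/2}$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R)$. We set $\|f\|_{\cA}=\frac1{2\pi}\|\hat f\|_{L^1}$. The operator $P_{\le N}$ is the sharp cut-off to $|\xi|\le N$. A function on $\R$ is \emph{tame} if it is bounded and Lipschitz, uniformly in $\ep$.

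\section{Outline of Proof}

We first rescale \eqref{sys} and restate Theorem \ref{thm:main}. We then introduce the auxiliary flow that connects the system with the KdV equations.

\subsection{Reformulation of the system}
Put $U_j(t,x)=\ep^{-2}u_j(t/\ep^3,x/\ep)$ and
\[
\Omega_j(\xi)=\ep^{-3}\omega_j(\ep\xi),\qquad L_j=\pa_t+i\Omega_j(D),\qquad q^\ep_{jmn}(\eta,\zeta)=\ep^{-1}q_{jmn}(\ep\eta,\ep\zeta).
\]
Then \eqref{sys} becomes
\begin{equation}\label{resc}
\boxed{\quad L_jU_j=\cQ_j(U,U),\qquad \cQ_j(U,W)=i\sum_{m,n}B[q^\ep_{jmn}](U_m,W_n).\quad}
\end{equation}
We write $LU=(L_jU_j)_{j\in J}$. The form $\cQ$ is symmetric, and we split it as $\cQ=\cQ^a+\cQ^o$ into acoustic and optical components. By (H1) and (H2),
\begin{equation}\label{symb}
|q^\ep_{jmn}|\ls\ep^{-1},\qquad|\nabla q^\ep_{jmn}|\ls1,\qquad|q^\ep_{\sigma mn}(\eta,\zeta)|\ls|\eta+\zeta|.
\end{equation}

Let $\Lambda\ge1$ bound the first three derivatives of all $\omega_j$. Choose $\delta\in(0,1]$ such that the infima in (H3) are at least $6\delta$, such that $|c_\sigma-c_\tau|\ge\delta$ for $\sigma\ne\tau$, and such that $|\omega_j(0)|\ge\delta$ for $j\in J_o$. Fix
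\[
\kappa=\frac{\delta}{8\Lambda},\qquad s_0\in(\tfrac32,s_*).
\]
We use the norms
\[
\|U\|_{\cH^p}=\sum_j\|\mu_j(D)^pU_j\|,\qquad
\mu_j(\xi)=\begin{cases}\la\xi\ra,&j\in J_a,\\ \ep^{-1}\la\ep\xi\ra,&j\in J_o.\end{cases}
\]
Thus optical waves count as short waves at all frequencies. Note that $\la\xi\ra\le\mu_j(\xi)\le\ep^{-1}\la\ep\xi\ra$. Let $\bw_j(t,x)=w_j(t,x-\ep^{-2}c_jt)$. Then \eqref{data} gives
\begin{equation}\label{data2}
\|U(0)\|_{\cH^{s_*}}\ls1,\qquad\|U(0)-\bw(0)\|_{\cH^p}\ls\ep^{s_*-p}\quad(0\le p\le s_*).
\end{equation}

\begin{theorem}[Reformulated KdV limit]\label{thm:ref}
Under the assumptions of Theorem \ref{thm:main}, the solution of \eqref{resc} exists for $0\le t\le T_\ep:=c\log\frac1\ep$, and
\[
\|U(t)\|_{\cH^{s_*}}+\|\bw(t)\|_{\cH^{s_*}}\ls e^{Ct},\qquad\|U(t)-\bw(t)\|\ls e^{Ct}\ep^\theta.
\]
\end{theorem}

This implies \eqref{error} for $t\ge0$, because $\theta\le s_*$ and
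\[
\|\ep^2f(\ep\,\cdot)\|_{H^{s_*}}\ls\ep^{3/2}\big(\|f\|+\ep^{s_*}\|f\|_{H^{s_*}}\big).
\]
Reversing time replaces $(\omega,q)$ by $(-\omega,-q)$ and preserves the hypotheses, so negative times follow as well.

\subsection{Frequency localized decoupled flow}
A \emph{long wave of size $A$} on an interval $I$ is a family of real functions $V_\sigma\in C^1(I;L^2)$ with Fourier support in $|\xi|\le\kappa/\ep$ such that
\[
\|V(t)\|_{H^{s_0}}+\|LV(t)\|_{H^{s_0-1}}\le A\qquad(t\in I).
\]
We regard $V$ as a vector whose optical components vanish. Note that $\la D\ra V$ and $LV$ are bounded in $L^2\cap\cA$.

The dangerous terms in \eqref{resc} have the form $\ep^{-1}V_\sigma z$, where $z$ is a short wave. If $z$ and $V_\sigma$ have different speeds, their relative velocity is of order $\ep^{-2}$, and we will show that $\|V_\sigma z\|_{L^2_{t,x}}=O(\ep)$. So these terms are of order one on the KdV time scale, whatever their sign.

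To identify the limit, let $M=\ep^{-2/5}$, and let $\tilde w_\sigma$ solve \eqref{KdV} with the data $P_{\le M}w_\sigma(0)$. We define the \emph{frequency localized decoupled flow} by
\begin{equation}\label{aux}
\boxed{\quad V^0_\sigma(t,x)=\big(P_{\le\kappa/(2\ep)}\tilde w_\sigma\big)(t,x-\ep^{-2}c_\sigma t).\quad}
\end{equation}
As in \cite{HY24}, $M$ is the frequency at which $\Omega_\sigma$ starts to differ from its cubic Taylor polynomial by an amount of order one. We will see that $V^0$ is close to $\bw$, and that it solves \eqref{resc} approximately after small corrections.

\subsection{Outline of the paper}
Section \ref{sec:lin} collects linear estimates, and Section \ref{sec:bil} proves the bilinear estimates. In Section \ref{sec:unif}, we obtain uniform bounds for the linearized and the nonlinear system. The theorems are proved in Section \ref{sec:proof}.

\section{Linear estimates for the rescaled flow}\label{sec:lin}

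\subsection{Basic properties of multipliers}
By Young's inequality, if $|a(\eta,\zeta)|\le\lambda_1(\eta)\lambda_2(\zeta)$, then
\begin{equation}\label{young}
\|B[a](f,g)\|\le\|\lambda_1(D)f\|_{\cA}\|\lambda_2(D)g\|.
\end{equation}
In particular, $B[a]$ maps $H^p\times H^p$ to $H^p$ with norm $\ls\|a\|_{L^\infty}$ when $p>\frac12$. Hence, for fixed $\ep$, Picard iteration gives a unique local solution of \eqref{resc} in $H^{s_*}$, which continues as long as this norm stays bounded. By \eqref{symb}, we also have
\begin{equation}\label{acoustic}
\|\cQ^a(U,W)\|_{H^{p-1}}\ls\|U\|_{H^p}\|W\|_{H^p}\qquad(p>\tfrac12).
\end{equation}

Let $\lambda$ be Lipschitz, and let $\psi$ be bounded with $\psi'\in\cA$. Then $i[\lambda(D),\psi]$ acts on Fourier transforms by the kernel
\begin{equation}\label{kernel}
\frac1{2\pi}\frac{\lambda(\zeta')-\lambda(\zeta)}{\zeta'-\zeta}\,\widehat{\psi'}(\zeta'-\zeta).
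\end{equation}
For tame $\lambda$, it follows that
\begin{equation}\label{comm}
\|[\lambda(\ep D),\psi]\|_{L^2\to L^2}\ls\ep\|\psi'\|_{\cA}.
\end{equation}
Finally, with $\Phi_{jmn}(\eta,\zeta)=\Omega_j(\eta+\zeta)-\Omega_m(\eta)-\Omega_n(\zeta)$, the product rule gives
\begin{equation}\label{NF}
L_jB[b](f,g)=iB[\Phi_{jmn}b](f,g)+B[b](L_mf,g)+B[b](f,L_ng).
\end{equation}

\subsection{Bounds for the KdV flow}
We use two published facts. Equation \eqref{KdV} is globally well-posed in $H^p(\R)$ for $p>\frac32$ \cite{KPV91}. Its real solutions satisfy $\sup_t\|w(t)\|_{H^p}\le C(\|w(0)\|_{H^p})$, by the conserved energies of Koch and Tataru \cite{KT18} and scaling.

\begin{lemma}\label{lem:KdV}
There is $A_0$ such that $\sum_\sigma(\|w_\sigma(t)\|_{H^{s_0}}+\|\tilde w_\sigma(t)\|_{H^{s_0}})\le A_0$ for all $t$. For $t\geq0$ and $0\le p\le6$,
\[
\|w_\sigma(t)\|_{H^s}\ls e^{Ct},\qquad\|\tilde w_\sigma(t)\|_{H^p}\ls e^{Ct}M^{(p-s)_+},\qquad\|V^0(t)-\bw(t)\|\ls e^{Ct}\ep^{2s/5}.
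\]
\end{lemma}

\begin{proof}
The first claim is the bound just quoted. It controls $\pa_xw_\sigma$ and $\pa_x\tilde w_\sigma$ in $L^\infty$. The standard inequality $\frac{d}{dt}\|w\|_{H^p}\ls\|\pa_xw\|_{L^\infty}\|w\|_{H^p}$, which follows from \cite{KP88}, gives the next two bounds. The $L^2$ energy estimate for the difference gives $\|w_\sigma-\tilde w_\sigma\|\ls e^{Ct}M^{-s}$. The cut-off in \eqref{aux} changes $\tilde w_\sigma$ by $O(\ep^5\|\tilde w_\sigma\|_{H^5})$ in $L^2$.
\end{proof}

\section{Bilinear estimates for waves with different speeds}\label{sec:bil}

On an interval $I=[t_0,t_1]$ of length at most one, we use the Fourier restriction norm with exponents $(0,1)$ in the form
\[
\|f\|_{X_j(I)}=\|f(t_0)\|+\|L_jf\|_{L^2(I;L^2)}.
\]
The first estimate is the counterpart of the bound for counter-propagating waves in \cite{HY24}. It will decouple the KdV equations.

\begin{lemma}[Bilinear estimate I]\label{lem:B1}
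Let $\sigma\ne\tau$, and let $f,g$ have Fourier support in $|\xi|\le\kappa/\ep$. Then
\[
\|B[a](f,g)\|_{L^2(I;L^2)}\ls\ep\|a\|_{L^\infty}\|f\|_{X_\sigma(I)}\|g\|_{X_\tau(I)}.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat free waves $f=e^{-it\Omega_\sigma(D)}f_0$ and $g=e^{-it\Omega_\tau(D)}g_0$. The Fourier transform of $B[a](f,g)$ at $\xi$ is then
\[
\frac1{2\pi}\int e^{-it\phi(\eta)}a(\eta,\xi-\eta)\hat f_0(\eta)\hat g_0(\xi-\eta)\,d\eta,\qquad\phi(\eta)=\Omega_\sigma(\eta)+\Omega_\tau(\xi-\eta).
\]
On the interval where $|\eta|,|\xi-\eta|\le\kappa/\ep$, we have $|\phi'|\ge\ep^{-2}(\delta-2\Lambda\kappa)\gtrsim\ep^{-2}$. Take $\phi$ as the variable of integration and apply Plancherel's theorem in $t$. The square of the $L^2_t$ norm is at most
\[
C\ep^2\|a\|_{L^\infty}^2\int|\hat f_0(\eta)\hat g_0(\xi-\eta)|^2d\eta.
\]
Integrating in $\xi$ finishes the proof.
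\end{proof}

A short wave may be forced by a resonant partner that travels with the long wave, and then we have no uniform bound on its restriction norm. The next estimate gives the same gain, but the forcing enters only through a quadratic expression.

\begin{lemma}[Bilinear estimate II]\label{lem:B2}
Let $V$ be a long wave of size $A$ on $I$, and put $\psi_\sigma(t,x)=\int_{-\infty}^xV_\sigma(t,y)^2dy$. Let $z\in C(I;L^2)$ satisfy $L_jz\in L^2(I;L^2)$. Suppose that, for one fixed sign,
\[
\pm\big(\omega_j'(\ep\zeta)-c_\sigma\big)\ge\delta/2\quad\text{on the Fourier support of }z.
\]
Then
\[
\ep^{-2}\|V_\sigma z\|_{L^2(I;L^2)}^2\ls\sup_I\|z\|^2+\int_I|\re(\psi_\sigma L_jz,z)|\,dt.
\]
\end{lemma}

\begin{proof}
\textbf{(Step 1. An identity)} Write $f=V_\sigma$ and $\psi=\psi_\sigma$. Then $\psi$ is bounded and $\psi'=f^2$ is bounded in $\cA$. We have
\[
\frac{d}{dt}(\psi z,z)=\big((\pa_t\psi)z,z\big)+\big(i[\Omega_j(D),\psi]z,z\big)+2\re(\psi L_jz,z).
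\]
The function
\[
\mathcal J(x)=\frac1{(2\pi)^2}\iint\frac{\Omega_\sigma(\eta)-\Omega_\sigma(\eta')}{\eta-\eta'}e^{i(\eta-\eta')x}\hat f(\eta)\overline{\hat f(\eta')}\,d\eta\,d\eta'
\]
vanishes at infinity and satisfies $\mathcal J'=2f\cdot i\Omega_\sigma(D)f$. Therefore
\[
\pa_t\psi=-\mathcal J+2\int_{-\infty}^xfL_\sigma f\,dy,
\]
and the last term is bounded. Together with \eqref{kernel}, this gives
\begin{equation}\label{mor}
\frac{d}{dt}(\psi z,z)=\mathcal I+2\re(\psi L_jz,z)+O(\|z\|^2),
\end{equation}
where
\begin{align*}
\mathcal I&=\frac1{(2\pi)^3}\iiint K_\xi(\eta,\eta')\,\hat f(\eta)\hat z(\xi-\eta)\,\overline{\hat f(\eta')\hat z(\xi-\eta')}\,d\eta\,d\eta'\,d\xi,\\
K_\xi(\eta,\eta')&=\int_0^1\big[\Omega_j'(\xi-\eta_y)-\Omega_\sigma'(\eta_y)\big]dy,\qquad\eta_y=y\eta+(1-y)\eta'.
\end{align*}

\noindent\textbf{(Step 2. Positivity)} The first derivatives of $K_\xi$ are $O(\ep^{-1})$, and its second derivatives are $O(1)$. Hence
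\[
K_\xi(\eta,\eta')=\ep^{-2}\big(\omega_j'(\ep\xi)-c_\sigma\big)+K^1_\xi(\eta)+K_\xi^1(\eta')+O(|\eta||\eta'|),
\]
where $K^1_\xi(\eta)=K_\xi(\eta,0)-K_\xi(0,0)=O(\ep^{-1}|\eta|)$. On the Fourier support of $fz$, we have $\pm(\omega_j'(\ep\xi)-c_\sigma)\ge\frac\delta2-\Lambda\kappa\ge\frac\delta4$. Thus the first term contributes at least $\frac\delta4\ep^{-2}\|fz\|^2$ to $\pm\mathcal I$.

In each of the two middle terms, one of the integrations in $\eta,\eta'$ produces $\widehat{fz}(\xi)$. By \eqref{young}, they contribute $O(\ep^{-1}\|\pa_xf\|_{\cA}\|z\|\|fz\|)$. The last term contributes $O(\|\pa_xf\|_{\cA}^2\|z\|^2)$. Consequently,
\[
\pm\mathcal I\ge\tfrac\delta8\ep^{-2}\|fz\|^2-C\|z\|^2.
\]
The lemma follows by integrating \eqref{mor} over $I$.
\end{proof}

\section{Uniform bounds for nonlinear solutions}\label{sec:unif}

\subsection{The linearized system}
The following proposition is the only place where (H3) is used.

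\begin{proposition}[Uniform bound around a long wave]\label{prop:lin}
Let $V$ be a long wave of size $A$ on $[0,T]$. Let $d_{j\sigma n}$ be tame functions, with $d_{j\sigma j}$ real. Suppose that $W\in C([0,T];L^2)$ satisfies
\begin{equation}\label{lin}
L_jW_j=\frac i\ep\sum_{\sigma,n}V_\sigma\,d_{j\sigma n}(\ep D)W_n+F_j,\qquad\|F(t)\|\ls\|W(t)\|+f(t),
\end{equation}
where $f\in L^2(0,T)$. Then $\|W(t)\|\ls e^{Ct}\big(\|W(0)\|+\|f\|_{L^2(0,t)}\big)$ on $[0,T]$.
\end{proposition}

\begin{proof}
\textbf{(Step 1. Normal form)} Given $j\ne n$ and $\sigma$, put
\[
g_0=|\omega_j-\omega_n|,\qquad g_1=|\omega_n'-c_\sigma|,\qquad g_2=|\omega_j'-c_\sigma|.
\]
The three functions $\min\{(g_\ell-\delta)_+,\delta\}$ are tame, and by (H3) their sum is at least $\delta$. Dividing by the sum gives a partition of unity. So we can write
\[
d_{j\sigma n}=d^0_{j\sigma n}+d^1_{j\sigma n}+d^2_{j\sigma n},
\]
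with tame summands and $g_\ell\ge\delta$ on the support of $d^\ell_{j\sigma n}$.

If $|\eta|\le\kappa/\ep$ and $g_0(\ep\zeta)\ge\delta$, then $\ep^3|\Phi_{j\sigma n}(\eta,\zeta)|\ge\delta-2\Lambda\kappa\ge\delta/2$. Thus the symbol $b_{j\sigma n}=\ep^{-1}d^0_{j\sigma n}(\ep\zeta)/\Phi_{j\sigma n}$ is $O(\ep^2)$ for $|\eta|\le\kappa/\ep$. Define
\[
Z_j=W_j-\sum_{\sigma,\,n\ne j}B[b_{j\sigma n}](V_\sigma,W_n).
\]
Then $\|Z-W\|\ls\ep^2\|W\|$, so that $\|Z\|$ and $\|W\|$ are comparable. We apply \eqref{NF}, using $\|LV\|_{\cA}\ls1$ and $\|LW\|\ls\ep^{-1}\|W\|+f$. The terms with $d^0$ cancel. In the remaining terms we replace $W$ by $Z$, at a cost $O(\ep\|Z\|)$. This yields
\begin{equation}\label{Zeq}
L_jZ_j=\frac i\ep\sum_\sigma V_\sigma d_{j\sigma j}(\ep D)Z_j+\frac i\ep\sum_{\sigma,\,n\ne j}V_\sigma(d^1_{j\sigma n}+d^2_{j\sigma n})(\ep D)Z_n+G_j,
\end{equation}
with $\|G\|\ls\|Z\|+f$.

\smallskip\noindent\textbf{(Step 2. Weighted energy inequality)} Choose real tame functions $\rho^\pm_{j\sigma}$ that equal $1$ where $\pm(\omega_j'-c_\sigma)\ge\delta$ and vanish where $\pm(\omega_j'-c_\sigma)\le\delta/2$. Set
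\[
\Gamma(t)=\ep^{-1}\sum_{j,\sigma,\pm}\|V_\sigma\,\rho_{j\sigma}^\pm(\ep D)Z_j\|.
\]
If $\lambda$ is tame and supported where $|\omega_j'-c_\sigma|\ge\delta$, then $\lambda=\lambda(\rho_{j\sigma}^++\rho_{j\sigma}^-)$. Commuting $\lambda(\ep D)$ with $V_\sigma$ by \eqref{comm}, we get
\begin{equation}\label{Gam}
\ep^{-1}\|V_\sigma\lambda(\ep D)Z_j\|\ls\Gamma+\|Z\|.
\end{equation}

Let $\Theta$ be the identity or one of the operators $\rho^\pm_{j\tau}(\ep D)\psi_\tau\rho^\pm_{j\tau}(\ep D)$, with $\psi_\tau$ as in Lemma \ref{lem:B2}. It is bounded and self-adjoint. By \eqref{comm}, any two of $\Theta$, $V_\sigma$ and a tame multiplier $\lambda(\ep D)$ commute up to $O(\ep)$ in operator norm. We claim that
\begin{equation}\label{wen}
|\re(\Theta L_jZ_j,Z_j)|\ls(\Gamma+\|Z\|+f)\|Z\|.
\end{equation}
Insert \eqref{Zeq}. Since $d=d_{j\sigma j}(\ep D)$ is self-adjoint, each diagonal term equals
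\[
\frac1{2\ep}\big(i(\Theta V_\sigma d-dV_\sigma\Theta)Z_j,Z_j\big)=O(\|Z\|^2).
\]
The terms with $d^1$ are bounded by \eqref{Gam} for the branch $n$. For the terms with $d^2$, we move the operators onto the second factor:
\[
\ep^{-1}\big(\Theta V_\sigma d^2_{j\sigma n}(\ep D)Z_n,Z_j\big)=\ep^{-1}\big(Z_n,\Theta V_\sigma\overline{d^2_{j\sigma n}}(\ep D)Z_j\big)+O(\|Z\|^2).
\]
Now \eqref{Gam} applies to the branch $j$. This proves \eqref{wen}.

\smallskip\noindent\textbf{(Step 3. Conclusion)} Let $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$, and put $\mathcal Z=\sup_I\|Z\|$. Lemma \ref{lem:B2}, applied to each $z=\rho^\pm_{j\sigma}(\ep D)Z_j$, and \eqref{wen} give
\[
\|\Gamma\|_{L^2(I)}^2\ls\mathcal Z^2+\big(\|\Gamma\|_{L^2(I)}+\|f\|_{L^2(I)}\big)\mathcal Z.
\]
As $\Gamma$ is bounded for fixed $\ep$, we conclude that $\|\Gamma\|_{L^2(I)}\ls\mathcal Z+\|f\|_{L^2(I)}$. Next, $\frac{d}{dt}\|Z_j\|^2=2\re(L_jZ_j,Z_j)$, so \eqref{wen} with $\Theta=1$ gives
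\[
\mathcal Z^2\ls\|Z(t_0)\|^2+|I|^{\frac12}\big(\mathcal Z+\|f\|_{L^2(I)}\big)\mathcal Z.
\]
If $|I|$ is less than a constant independent of $\ep$, it follows that $\mathcal Z\ls\|Z(t_0)\|+\|f\|_{L^2(I)}$. Iterating over consecutive intervals proves the proposition.
\end{proof}

\subsection{The nonlinear system}
Two long waves force the optical components strongly but without resonance. We first compute the response.

\begin{lemma}[Slaved optical waves]\label{lem:slave}
Let $V$ be a long wave of size $A$. There is $S=S[V]$, with only optical components, such that $S$ and
\[
E:=LS-\cQ^o(V,V)-2\cQ(V,S)
\]
have Fourier support in $|\xi|\le4\kappa/\ep$ and satisfy $\|S\|_{H^1}+\|E\|\ls\ep^2$ at every time.
\end{lemma}

\begin{proof}
Let $j\in J_o$. We have $|\Phi_{j\sigma\tau}(\eta,\zeta)|\ge\frac\delta2\ep^{-3}$ for $|\eta|,|\zeta|\le\kappa/\ep$, and $|\Omega_j(\xi)|\ge\frac\delta2\ep^{-3}$ for $|\xi|\le3\kappa/\ep$. Set $S=S^{(2)}+S^{(3)}$, where
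\[
S_j^{(2)}=\sum_{\sigma,\tau}B\big[q^\ep_{j\sigma\tau}/\Phi_{j\sigma\tau}\big](V_\sigma,V_\tau),\qquad S_j^{(3)}=2\big(i\Omega_j(D)\big)^{-1}\cQ_j(V,S^{(2)}).
\]
By \eqref{symb}, $\|S^{(2)}\|_{H^1}\ls\ep^2$ and $\|S^{(3)}\|_{H^1}\ls\ep^4$. Moreover,
\[
E_j=\big(L_jS_j^{(2)}-\cQ_j(V,V)\big)+\pa_tS_j^{(3)}-2\cQ_j(V,S^{(3)}).
\]
The first term is $O(\ep^2)$ in $L^2$ by \eqref{NF}, and the third is $O(\ep^3)$. For the second, note that $\|\pa_tV\|\le\|LV\|+\Lambda\ep^{-2}\|\pa_xV\|\ls\ep^{-2}$. Hence $\|\pa_tS^{(2)}\|\ls1$ and $\|\pa_tS^{(3)}\|\ls\ep^2$. The acoustic components $E_\sigma=-2\cQ_\sigma(V,S)$ are $O(\ep^2)$ by \eqref{acoustic}.
\end{proof}

Fix a smooth even function $0\le\chi\le1$ that equals $1$ on $[-\frac\kappa2,\frac\kappa2]$ and is supported in $[-\kappa,\kappa]$. For a solution $U$ of \eqref{resc}, put $V^U_\sigma=\chi(\ep D)U_\sigma$. Suppose that $\|U(t)\|_{\cH^{s_0}}\le A$ on $[0,T]$. Then $V^U$ is a long wave of size $O(1)$, by \eqref{acoustic}. On the Fourier support of $(U-V^U)_j$, the weight $\mu_j$ is comparable to $\ep^{-1}\la\ep\xi\ra$. Since $\|\mu_j(D)U_j\|_{\cA}\ls\|U\|_{\cH^{s_0}}$, we obtain
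\begin{equation}\label{short}
\|U-V^U\|_{\cA}\ls\ep.
\end{equation}

\begin{proposition}[Uniform bound for the nonlinear system]\label{prop:nonlin}
Let $U\in C([0,T];H^{s_*})$ solve \eqref{resc}, and suppose that $\|U(t)\|_{\cH^{s_0}}\le A$ on $[0,T]$. Then
\[
\|U(t)\|_{\cH^{s_*}}\ls e^{Ct}\big(1+\|U(0)\|_{\cH^{s_*}}\big).
\]
\end{proposition}

\begin{proof}
Write $p=s_*$, $V=V^U$, $S=S[V]$ and $Y=U-V-S$. Define $W_j=\mu_j(D)^p(U_j-S_j)$. Since $p\le2$, Lemma \ref{lem:slave} gives $\|S\|_{\cH^p}+\|E\|_{\cH^p}\ls\ep^{2-p}\le1$. It therefore suffices to bound $\|W\|$. We have
\[
L(U-S)=\cQ^a(V,V)+2\cQ(V,Y)+\cQ(U-V,U-V)-E,
\]
and we show that this takes the form \eqref{lin} with $f=1$.

The weight $\ep^{-1}\la\ep\xi\ra$ is subadditive. So \eqref{young} and \eqref{short} give
\[
\|\cQ(U-V,U-V)\|_{\cH^p}\ls\ep^{-1}\|U-V\|_{\cA}\|U\|_{\cH^p}\ls1+\|W\|.
\]

Next, let $\nu_j(k)=\ep\mu_j(k/\ep)$. Put $\chi_n=1-\chi$ for $n\in J_a$ and $\chi_n=1$ for $n\in J_o$, so that $Y_n=\chi_n(\ep D)\mu_n(D)^{-p}W_n$. Then
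\[
2\mu_j(D)^p\cQ_j(V,Y)=\frac i\ep\sum_{\sigma,n}B\big[a_{j\sigma n}(\ep\eta,\ep\zeta)\big](V_\sigma,W_n),
\]
where
\[
a_{j\sigma n}(l,k)=2q_{j\sigma n}(l,k)\frac{\nu_j(l+k)^p}{\nu_n(k)^p}\chi_n(k).
\]
On the support of $\chi_n$, the function $\nu_n$ is comparable to $\la k\ra$. Also, $\nu_j(k)\le\la k\ra$ and $|\nu_j'|\le1$. Hence $a_{j\sigma n}$ is bounded and Lipschitz on $|l|\le\kappa$, uniformly in $\ep$. Replacing it by $a_{j\sigma n}(0,k)$ produces an error $O(\|\pa_xV\|_{\cA}\|W\|)$ in $L^2$.

Finally, for $j,n\in J_a$ and $q=q^\ep_{j\sigma n}$, the bounds \eqref{symb} imply
\[
\big|\la\eta+\zeta\ra^pq(\eta,\zeta)-\la\zeta\ra^pq(0,\zeta)-\la\eta\ra^pq(\eta,0)\big|\ls\la\eta\ra\la\zeta\ra^p+\la\eta\ra^p\la\zeta\ra.
\]
Indeed, if $|\eta|\le|\zeta|$, the difference of the first two terms is $O(|\eta|\la\zeta\ra^p)$ and the third term is $O(|\eta|\la\eta\ra^p)$. The other case is symmetric. By the symmetry of $\cQ$, it follows that for $j\in J_a$,
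\[
\la D\ra^p\cQ_j(V,V)=\frac{2i}\ep\sum_{\sigma,\tau}V_\sigma\,q_{j\sigma\tau}(0,\ep D)\chi(\ep D)W_\tau+O_{L^2}(\|W\|).
\]

Thus \eqref{lin} holds with the tame functions
\[
d_{j\sigma n}(k)=a_{j\sigma n}(0,k)+2q_{j\sigma n}(0,k)\chi(k)\mathbf 1_{\{j,n\in J_a\}}.
\]
The diagonal coefficient is $d_{j\sigma j}(k)=2q_{j\sigma j}(0,k)$, which is real by (H1). Proposition \ref{prop:lin} completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first prove Theorem \ref{thm:ref}, and hence Theorem \ref{thm:main}. We then deduce Theorem \ref{thm:KGB} and prove Theorem \ref{thm:fail}.

\subsection{Estimate for the residual}
By Lemma \ref{lem:KdV}, $\ep^2\|\tilde w_\sigma\|_{H^6}\ls e^{Ct}\ep^{2(s-1)/5}$. We take $c$ so small that the right side is at most $1$ on $[0,T_\ep]$. From \eqref{KdV} and (H2),
\begin{equation}\label{LV0}
L_\sigma V^0_\sigma=e_\sigma(D)V_\sigma^0+\gamma_\sigma P_{\le\kappa/(2\ep)}\pa_x(\tilde w_\sigma^2)(t,\cdot-\ep^{-2}c_\sigma t),
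\end{equation}
where $|e_\sigma(\xi)|\ls\ep^2|\xi|^5$ for $|\xi|\le\kappa/\ep$. Hence $V^0$ is a long wave of size $O(1)$ on $[0,T_\ep]$, and
\begin{equation}\label{V0H1}
\|V^0\|_{H^1}+\|LV^0\|_{H^1}\ls e^{Ct}M^{(2-s)_+}.
\end{equation}

Let $\tau\ne\sigma$ and $|\eta|,|\zeta|\le\kappa/(2\ep)$. As $\Omega_\sigma$ and $\Omega_\tau$ are odd, the mean value theorem gives $|\Phi_{\tau\sigma\sigma}(\eta,\zeta)|\ge\frac\delta2\ep^{-2}|\eta+\zeta|$. By \eqref{symb}, $q^\ep_{\tau\sigma\sigma}/\Phi_{\tau\sigma\sigma}=O(\ep^2)$. Define
\[
V^1_\tau=V^0_\tau+\sum_{\sigma\ne\tau}B\big[q^\ep_{\tau\sigma\sigma}/\Phi_{\tau\sigma\sigma}\big](V^0_\sigma,V^0_\sigma),\qquad U^{\rm app}=V^1+S[V^1].
\]
The functions $V_\tau^1$ are real by (H1), and $\|V^1-V^0\|_{H^{s_0}}\ls\ep^2$. By \eqref{NF}, $V^1$ is a long wave of size $O(1)$. Thus $U^{\rm app}$ is well defined, and
\begin{equation}\label{close}
\|U^{\rm app}(t)-\bw(t)\|\ls e^{Ct}\ep^{2s/5}.
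\end{equation}

\begin{lemma}\label{lem:res}
The residual $\mathcal R=LU^{\rm app}-\cQ(U^{\rm app},U^{\rm app})$ satisfies $\|\mathcal R\|_{L^2(0,t;L^2)}\ls e^{Ct}\ep^\theta$ for $t\le T_\ep$.
\end{lemma}

\begin{proof}
With $S=S[V^1]$ and $E$ as in Lemma \ref{lem:slave},
\[
\mathcal R=LV^1-\cQ^a(V^1,V^1)+E-\cQ(S,S).
\]
The last two terms are $O(\ep^2)$ in $L^2$, and so is $\cQ^a(V^1,V^1)-\cQ^a(V^0,V^0)$, by \eqref{acoustic}. We apply \eqref{NF} to $V^1-V^0$. Up to $O(\ep^2)$ in $L^2$, the optical components of $\mathcal R$ then vanish, and each acoustic component equals
\[
\Big(L_jV_j^0-iB[q^\ep_{jjj}](V_j^0,V_j^0)\Big)-i\sum_{\sigma\ne\tau}B[q^\ep_{j\sigma\tau}](V^0_\sigma,V^0_\tau).
\]

Consider the first term. The quadratic Taylor term of $q_{jjj}$ at the origin is symmetric and vanishes on $l+k=0$, so it is a multiple of $(l+k)^2$. By (H1), the coefficient is both purely imaginary and real, so it is zero. Therefore
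\[
|q^\ep_{jjj}(\eta,\zeta)-\gamma_j(\eta+\zeta)|\ls\ep^2(|\eta|+|\zeta|)^3\qquad(|\eta|,|\zeta|\le\kappa/\ep).
\]
Removing the cut-offs from the quadratic terms costs $O(\ep^4\|\tilde w_j\|_{H^5})$ in $L^2$. By \eqref{LV0} and Lemma \ref{lem:KdV}, the first term is thus bounded in $L^2$ by
\[
C\ep^2\|\tilde w_j\|_{H^5}\ls e^{Ct}\ep^2M^{5-s}=e^{Ct}\ep^{2s/5}.
\]

The sum over $\sigma\ne\tau$ vanishes if at most one profile is nonzero. In general, $|q^\ep_{j\sigma\tau}|\ls\la\eta\ra\la\zeta\ra$. We apply Lemma \ref{lem:B1} to $\la D\ra V^0_\sigma$ and $\la D\ra V^0_\tau$ on intervals of length at most one and use \eqref{V0H1}. This bounds the sum in $L^2(0,t;L^2)$ by $Ce^{Ct}\ep M^{2(2-s)_+}$. Since $s>\frac32$, we have $\ep M^{2(2-s)_+}\le\ep^{\min\{2s/5,1\}}$.
\end{proof}

\subsection{Estimate for the difference $U-U^{\rm app}$}
Suppose that $T\le T_\ep$, that $U$ exists on $[0,T]$, and that
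\begin{equation}\label{boot}
\|U(t)\|_{\cH^{s_0}}\le A_0+2\qquad(0\le t\le T).
\end{equation}
By \eqref{data2}, this holds for small $T$. Proposition \ref{prop:nonlin} and Lemma \ref{lem:KdV} give the first bound of Theorem \ref{thm:ref} on $[0,T]$.

The difference $W=U-U^{\rm app}$ solves $LW=\cQ(U+U^{\rm app},W)-\mathcal R$. Let $V$ be the long wave $\frac12(V^U+V^1)$. By \eqref{short} and Lemma \ref{lem:slave}, $\|U+U^{\rm app}-2V\|_{\cA}\ls\ep$. Hence \eqref{symb} and \eqref{young} give
\[
L_jW_j=\frac{2i}\ep\sum_{\sigma,n}V_\sigma\,q_{j\sigma n}(0,\ep D)W_n+F_j,\qquad\|F\|\ls\|W\|+\|\mathcal R\|.
\]
Moreover, $\|W(0)\|\ls\ep^\theta$ by \eqref{data2} and \eqref{close}. Proposition \ref{prop:lin}, Lemma \ref{lem:res} and \eqref{close} now give the second bound of Theorem \ref{thm:ref} on $[0,T]$.

Interpolating between the two bounds, we find
\[
\|U(t)-\bw(t)\|_{\cH^{s_0}}\le Ce^{Ct}\ep^{\theta(1-s_0/s_*)},
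\]
where $C$ does not depend on $c$, $T$ or $\ep$. If $c$ and $\ep_0$ are small, the right side is at most $1$ on $[0,T_\ep]$. Then \eqref{boot} improves to $\|U(t)\|_{\cH^{s_0}}\le A_0+1$. The $H^{s_*}$ norm also stays bounded, so a continuity argument allows us to take $T=T_\ep$. This proves Theorem \ref{thm:ref}.

\subsection{The Klein-Gordon-Boussinesq system}
Let $\omega_B(k)=\alpha k/\la k\ra$ and $\omega_K(k)=\la k\ra$. Denote the quadratic polynomials in \eqref{KGB} by $N_1$ and $N_2$, and evaluate them at $u=u_++u_-$ and $v=v_++v_-$. Consider
\begin{align*}
\pa_tu_\pm\pm i\omega_B(D)u_\pm&=\mp\tfrac{i}{2\alpha^2}\omega_B(D)N_1,\\
\pa_tv_\pm\pm i\omega_K(D)v_\pm&=\pm\tfrac i2\omega_K(D)^{-1}N_2.
\end{align*}
Then $\pa_tu=-i\omega_B(D)(u_+-u_-)$ and $\pa_tv=-i\omega_K(D)(v_+-v_-)$, and differentiating once more gives \eqref{KGB}.

This system has the form \eqref{sys} with real symbols. The components $u_\pm$ are acoustic, and the involution exchanges $v_+$ and $v_-$. Conditions (H1) and (H2) hold with $c_\pm=\pm\alpha$, $\beta_\pm=\pm\frac\alpha2$ and $\gamma_\pm=\mp\frac{a_{11}}{2\alpha}$.

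It remains to check (H3). The two acoustic branches meet only at $k=0$, where their slopes differ, and they stay apart at infinity. Every other pair contains one of $\pm\omega_K$. If $\alpha>1$, the slope of that branch differs from both sound speeds by at least $\alpha-1$. If $\alpha\le1$, then $\omega_K-|\omega_B|\ge\frac12$, so the two branches stay apart. Theorem \ref{thm:KGB} is therefore the case $r=0$ of Theorem \ref{thm:main}.

\subsection{Failure at a trapped resonance}
Assume \eqref{trapped}, and write $\omega_*=\omega_j(k_*)$. If $k_*=0$, then $j$ and $n$ are optical by (H2), and $\{\bar j,\bar n\}\cap\{j,n\}=\emptyset$ because $\omega_*\neq0$. Whether or not $k_*=0$, it follows that for small $\varrho>0$ the three subsets
\[
\{j,n\}\times[k_*-2\varrho,k_*+2\varrho],\qquad\{\bar j,\bar n\}\times[-k_*-2\varrho,-k_*+2\varrho],\qquad\{\sigma\}\times[-\varrho,\varrho]
\]
of $J\times\R$ are disjoint. Let $0\le\lambda\le1$ be smooth and even, supported in $[-\varrho,\varrho]$ and equal to $1$ near $0$. In the equations for $u_j$ and $u_n$, we put the terms
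\[
i\big(\lambda(D)u_\sigma\big)\,\lambda(D-k_*)u_n\qquad\text{and}\qquad-i\big(\lambda(D)u_\sigma\big)\,\lambda(D-k_*)u_j,
\]
respectively. We add their conjugates to the equations for $u_{\bar j}$ and $u_{\bar n}$, and no other terms. This nonlinearity is admissible, its symbols are real, and $\gamma_\sigma=0$.

By the disjointness, $a=\lambda(D)u_\sigma$ is a free wave. So the system is linear with bounded coefficients, and its solutions are global. The parts $z=(z_1,z_2)$ of $(u_j,u_n)$ with $|k-k_*|\le2\varrho$ satisfy
\begin{equation}\label{zsys}
\pa_tz_1+i\omega_j(D)z_1=ia\,\lambda(D-k_*)z_2,\qquad\pa_tz_2+i\omega_n(D)z_2=-ia\,\lambda(D-k_*)z_1.
\end{equation}

Choose a real even function $\varphi$ with $0\le\hat\varphi\in C_c^\infty$ and $\varphi(0)=1$. Take the profile $w_\sigma(0,x)=\ep^{1/2}\varphi(\ep x)$, which is bounded in $H^5$. Then $a(0,x)=h\varphi(\ep^2x)$ with $h=\ep^{5/2}$, and for $t\ge0$,
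\[
\|a(t)\|_{L^\infty}\le\|a(t)\|_{\cA}=h,\qquad|a(t,x)-h|\ls h\big(\ep^2|x-c_\sigma t|+\ep^6t\big).
\]
By the first bound, the propagator of \eqref{zsys} from time $t'$ to time $t\ge t'$ has norm at most $e^{h(t-t')}$ on $L^2$. Let $g(x)=\ep^{3/4}\varphi(\ep^{3/2}x)$ and
\[
z^{\rm app}(t,x)=e^{ht}e^{i(k_*x-\omega_*t)}g(x-c_\sigma t)\,(1,-i).
\]
This is an exact solution of \eqref{zsys} if $a$ is replaced by $h$ and both $\omega_j(k)$ and $\omega_n(k)$ are replaced by $\omega_*+c_\sigma(k-k_*)$. By \eqref{trapped}, the second replacement changes the symbols by $O(\ep^3)$ on the Fourier support of $z^{\rm app}$. For $0\le t\le\ep^{-3}$, the first replacement costs
\[
Ce^{ht}h\big(\ep^2\|xg\|+\ep^6t\|g\|\big)\ls\ep^3e^{ht}
\]
in $L^2$. By Duhamel's formula, the solution with data $z^{\rm app}(0)$ satisfies $\|z(t)-z^{\rm app}(t)\|\ls\ep^3te^{ht}$. At $t=\ep^{-11/4}$, this gives $\|z(t)\|\gtrsim\exp(\ep^{-1/4})$.

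Finally, let $r$ consist of $\exp(-\frac23\ep^{-1/4})z^{\rm app}(0)$ in the components $j,n$, together with its conjugate in the components $\bar j,\bar n$. It is as small as required, and by linearity $\|z(\ep^{-11/4})\|\gtrsim\exp(\frac13\ep^{-1/4})$. The KdV approximation is supported in the third of the sets above, so it has no part in the range of $z$. This proves Theorem \ref{thm:fail}.

\begin{thebibliography}{99}
\bibitem{BCS19} R. Bauer, P. Cummings and G. Schneider, \emph{A model for the periodic water wave problem and its long wave amplitude equations}, in: Nonlinear Water Waves, Birkh\"auser, 2019, 123--138.
\bibitem{BDS19} R. Bauer, W.-P. D\"ull and G. Schneider, \emph{The Korteweg-de Vries, Burgers and Whitham limits for a spatially periodic Boussinesq model}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 191--217.
\bibitem{BC00} W. Ben Youssef and T. Colin, \emph{Rigorous derivation of Korteweg-de Vries-type systems from a general class of nonlinear hyperbolic systems}, M2AN Math. Model. Numer. Anal. 34 (2000), 873--911.
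\bibitem{BS75} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.
\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II}, Geom. Funct. Anal. 3 (1993), 209--262.
\bibitem{CS11} C. Chong and G. Schneider, \emph{The validity of the KdV approximation in case of resonances arising from periodic media}, J. Math. Anal. Appl. 383 (2011), 330--336.
\bibitem{Cra85} W. Craig, \emph{An existence theory for water waves and the Boussinesq and Korteweg-de Vries scaling limits}, Comm. Partial Differential Equations 10 (1985), 787--1003.
\bibitem{DEM24} A. Dur\'an, A. Esfahani and G. M. Muslu, \emph{Mathematical properties of Klein-Gordon-Boussinesq systems}, arXiv:2411.18173.
\bibitem{HG26} B. Harrop-Griffiths, \emph{On the long wave limit of the good Boussinesq equation}, arXiv:2610.24831.
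\bibitem{HJ26} Y. Hong and J. Jang, \emph{Long-time validity of the Korteweg-de Vries approximation for the Boussinesq equation}, arXiv:2609.30786.
\bibitem{HY24} Y. Hong and C. Yang, \emph{On the Korteweg-de Vries limit for the Boussinesq equation}, J. Differential Equations 408 (2024), 94--116.
\bibitem{IT23} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023), e31.
\bibitem{KP88} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier-Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.
\bibitem{KRB79} D. J. Kaup, A. Reiman and A. Bers, \emph{Space-time evolution of nonlinear three-wave interactions. I}, Rev. Modern Phys. 51 (1979), 275--309.
\bibitem{KPV91} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness of the initial value problem for the Korteweg-de Vries equation}, J. Amer. Math. Soc. 4 (1991), 323--347.
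\bibitem{KL26} H. Koch and R. Liu, \emph{The Fermi-Pasta-Ulam system and the Korteweg-de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190.
\bibitem{KT18} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018), 3207--3313.
\bibitem{PV09} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\bibitem{S98} G. Schneider, \emph{The long wave limit for a Boussinesq equation}, SIAM J. Appl. Math. 58 (1998), 1237--1245.
\bibitem{S20} G. Schneider, \emph{The KdV approximation for a system with unstable resonances}, Math. Methods Appl. Sci. 43 (2020), 3185--3199.
\bibitem{SU17} G. Schneider and H. Uecker, \emph{Nonlinear PDEs: A Dynamical Systems Approach}, Grad. Stud. Math. 182, Amer. Math. Soc., 2017.
\bibitem{SW00} G. Schneider and C. E. Wayne, \emph{The long-wave limit for the water wave problem. I}, Comm. Pure Appl. Math. 53 (2000), 1475--1535.
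\bibitem{Sh85} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.
\end{thebibliography}

\end{document}
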